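\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ev}{ev}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mQ}{{\mathbb Q}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mS}{{\mathbb S}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\Cc}{{\mathcal C}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\sm}{\wedge}
\newcommand{\iso}{\cong}
\newcommand{\xra}{\xrightarrow}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}
\newtheorem{construction}[equation]{Construction}

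\begin{document}

\title[Fixed points of symmetric products]
{Fixed points of symmetric products and the equivariant Whitehead conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schwede determined the zeroth equivariant homotopy groups of the symmetric
products of the sphere spectrum. We describe the entire fixed point spectra,
integrally and for all compact Lie groups, as homotopy colimits of
non-equivariant symmetric products. For finite $p$-groups the homotopy colimit
splits into an explicit wedge. We deduce that the Whitehead conjecture holds
equivariantly for all finite $p$-groups, and we determine, for each prime,
exactly which compact Lie groups satisfy it. We also calculate all equivariant
homotopy groups of the infinite symmetric product. They are torsion free, which
settles a question left open by Schwede.
\end{abstract}

\maketitle

\section*{Introduction}

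The spaces $Sp^n(S^V)=(S^V)^n/\Sigma_n$ form an orthogonal spectrum $Sp^n$, and
these spectra lead from the sphere spectrum $\mS=Sp^1$ to the Eilenberg-Mac\,Lane
spectrum $Sp^\infty\simeq H\mZ$. A central fact about this filtration is the
Whitehead conjecture, proved by Kuhn \cite{kuhn} for $p=2$ and by Kuhn and Priddy
\cite{kuhn-priddy} for odd $p$: the inclusion $Sp^{p^k}\to Sp^{p^{k+1}}$ is zero
on $p$-local homotopy groups of positive degree.

Letting $V$ run through the representations of a compact Lie group $G$ turns
$Sp^n$ into a genuine $G$-spectrum. Schwede \cite{schwede} showed that
\[ \pi_0^G(Sp^n)\ \iso\ \mA(G)/I_n(G)\ , \]
where $\mA$ is the Burnside ring global functor and $I_n$ is generated by the
single class $n\cdot 1-\tr_{\Sigma_{n-1}}^{\Sigma_n}(1)$. For finite $G$, Hausmann
\cite{hausmann} identified the rational groups $\pi_*^G(Sp^n)\otimes\mQ$ with
the coinvariants of the rational homology of the complex of subgroup chains of
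total index at most $n$. Also for finite $G$, Sankar \cite{sankar} filtered the
geometric fixed points of $Sp^n$ and identified the subquotients. For $p$-groups
he determined the layers of the mod-$p$ symmetric product filtration, and
suggested that the Whitehead conjecture may have an equivariant analog.

In this paper we work integrally, in all degrees, and with all compact Lie
groups. We write $F^G Sp^n$ for the fixed point spectrum, whose homotopy groups
are $\pi_*^G(Sp^n)$, and we set $Sp^t=Sp^{\lfloor t\rfloor}$ for real $t>0$, with
$Sp^0=\ast$. We denote by $BW^{\ad}$ the Thom space of the adjoint representation
of a compact Lie group $W$. Our main result is Theorem \ref{thm-main}, which also
allows coefficients in a $G$-space.\medskip

{\bf Theorem A.}\ For every compact Lie group $G$ and $1\leq n\leq\infty$, the
spectrum $F^G Sp^n$ is equivalent, naturally in $n$, to the realization of a
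simplicial spectrum
\[ [q]\ \longmapsto \bigvee_{A_0,\dots,A_q}\Cc(A_0,\dots,A_q)_+\sm S^{L(A_q)}\sm Sp^{n/d}\ . \]
Here $\Cc(A_0,\dots,A_q)$ is the space of chains $A_0\to\dots\to A_q$ of
equivariant finite coverings between $G$-orbits, $d$ is the degree of the
composite, and $L(A_q)$ is the space of invariant vector fields on $A_q$. In
particular, there is a convergent spectral sequence
\[ E^1_{s,t}\ =\bigoplus_{(H_0<\dots<H_s)}\pi_t\big(Sp^{n/[H_s:H_0]}\sm BW^{\ad}\big)
\ \Longrightarrow\ \pi^G_{s+t}(Sp^n)\ , \]
indexed by the conjugacy classes of chains of closed subgroups of finite total
index, where $W=(N_GH_0\cap\dots\cap N_GH_s)/H_0$.\medskip

For $n=1$ this is tom Dieck's splitting \cite{tomdieck}. The corner $E^2_{0,0}$
is Schwede's group, and for finite $G$ the rationalized $E^1$-term is Hausmann's
chain complex. For $p$-groups all differentials and extensions can be resolved.
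We let $\Pc_j(H)$ be the poset of subgroups $K$ with $H<K\leq G$ and
$[K:H]\leq p^j$, and we write $(-)^\diamond$ for unreduced suspension.\medskip

{\bf Theorem B.}\ For every finite $p$-group $G$ there is an equivalence, natural in $n$,
\[ F^G Sp^n\ \simeq\ Sp^n\ \vee\bigvee_{(H)\ne(G)}\ \bigvee_{j\geq0}\
\big(Sp^{n/p^j}/Sp^{n/p^{j+1}}\big)\sm\big(\Pc_j(H)^\diamond\big)_{hW_GH}\ . \]

No localization is involved here. Replacing $n$ by $pn$ annihilates every summand
except the first, and this is the key to the Whitehead conjecture. We say that
$G$ {\em satisfies the Whitehead conjecture at $p$} if for all $k\geq0$, every
class in $\pi_*^G(Sp^{p^k})_{(p)}$ that vanishes in $\pi_*^G(Sp^\infty)_{(p)}$
already vanishes in $\pi_*^G(Sp^{p^{k+1}})_{(p)}$. The degree~0 calculations in
\cite{schwede} show that this cannot hold for all groups. We give the complete
answer.\medskip

{\bf Theorem C.}\ A compact Lie group $G$ satisfies the Whitehead conjecture at
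$p$ if and only if $G$ is finite and every subgroup $K$ with $p\nmid|W_GK|$ is a
$p$-group or has a proper subgroup of index less than $p$.\medskip

So the conjecture holds for all finite $p$-groups, and at the prime 2 these are
the only groups for which it holds. The non-equivariant theorem of Kuhn and
Priddy is an input to our proof. For every finite group we also find the smallest
$c$ such that $F^GSp^n\to F^GSp^{cn}$ is null on the fiber of the restriction to
the trivial group for all $n$, see Theorem \ref{thm-optimal}.

Our last result concerns $n=\infty$. For finite $G$, the $G$-spectrum $Sp^\infty$
is an Eilenberg-Mac\,Lane spectrum \cite{dossantos}. Schwede showed that this fails
in positive dimensions, where $\mQ$ occurs as a first $U(1)$-equivariant homotopy
group \cite[Sec.\,5.3]{global}. He left open whether $\pi_0^G(Sp^\infty)$ can
contain torsion \cite[Sec.\,4]{schwede}.\medskip

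{\bf Theorem D.}\ For every compact Lie group $G$,
\[ F^G Sp^\infty\ \simeq\bigvee_{(C),\ \dim W_GC=0}H\mZ\quad\vee
\bigvee_{(C),\ \dim W_GC>0}H\mQ\sm B(W_GC)^{\ad}\ , \]
where $(C)$ runs through the conjugacy classes of closed connected subgroups. So
$\pi_0^G(Sp^\infty)$ is free abelian, and all higher homotopy groups are
$\mQ$-vector spaces.

\section{Coverings of orbits}

In this section we construct the simplicial spectrum of Theorem A. We use
orthogonal $G$-spectra as in \cite[Ch.\,3]{global}. The fixed point functor $F^G$
commutes with homotopy colimits, and there is a natural map $\iota$ from the naive
fixed point spectrum $\{X(\mR^k)^G\}_k$ to $F^GX$. When $G$ acts trivially on the
spaces $X(\mR^k)$, as it does for $Sp^n$, the map $\iota:X\to F^GX$ is inflation,
a natural section to restriction. So there is a splitting, natural in $n$,
\[ F^GSp^n\ \simeq\ Sp^n\vee\tilde F^GSp^n\ , \]
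where $\tilde F^GSp^n$ is the fiber of restriction, or equivalently the cofiber of
inflation. The simplicial objects below are proper, so their realizations are
homotopy colimits.

We write points of symmetric products as finite sums. The maps
\[ \Delta_d\ :\ Sp^t\ \to\ Sp^{dt}\ ,\qquad z\ \longmapsto\ z+\dots+z\quad\text{($d$ summands)} \]
commute with the inclusions and satisfy $\Delta_d\Delta_e=\Delta_{de}$.

\begin{lemma}\label{lemma-diagonal}
In the $\infty$-category of functors from the ordered set $\mR_{>0}$ to spectra,
$\Delta_d:Sp^t\to Sp^{dt}$ is homotopic to $d$ times the inclusion. Similarly,
$\Delta_d:Sp^\infty\to Sp^\infty$ is homotopic to $d$ times the identity, naturally
with respect to the maps $\Delta_e$.
\end{lemma}
\begin{proof}
The map $\Delta_d$ is the diagonal $Sp^t\to(Sp^t)^d$ followed by addition. The
$d$-fold wedge maps to the product by a stable equivalence, and on the wedge,
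addition is the fold map followed by the inclusion. All these maps are strictly
natural.
\end{proof}

We choose one $G$-orbit in each isomorphism class. These are the objects of a
topological category $\Cc=\Cc_G$ whose morphisms are the equivariant finite
coverings. Thus $\Cc(A,B)=\map^G(A,B)$ if $\dim A=\dim B$, and $\Cc(A,B)$ is empty
otherwise. The morphism spaces are closed manifolds and all endomorphisms are
invertible. We set $w(G/H)=|\pi_0H|$; then every covering $A\to B$ has degree
$w(B)/w(A)$.

We fix an invariant inner product on the Lie algebra $\mathfrak g$ and identify
the tangent space $T_a$ at $a\in A$ with the orthogonal complement of the Lie
algebra of the stabilizer of $a$. Then $T_{\pi a}=T_a$ for every covering
$\pi:A\to B$. We let $L(A)$ be the space of invariant vector fields on $A$. So
$L(G/H)=(\mathfrak h^\perp)^H$ is the Lie algebra of $W_GH$, and $\pi$ induces a
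linear injection $\pi^*:L(B)\to L(A)$. For a based $G$-CW-complex $Y$ we set
$Y(A)=\map^G(A,Y)$.

\begin{construction}
We write $\Cc(A_0,\dots,A_q)$ for the space of chains $\sigma=(A_0\to\dots\to A_q)$.
The composite of such a chain is denoted by $\pi$, and its degree by
$d=w(A_q)/w(A_0)$. We define a simplicial spectrum by
\[ D_q(n,Y)\ =\bigvee_{A_0,\dots,A_q}\Cc(A_0,\dots,A_q)_+\sm Y(A_q)\sm S^{L(A_q)}\sm Sp^{n/d}\ . \]
The face $d_i$ omits $A_i$. In addition, $d_0$ applies $\Delta_e$, where $e$ is the
degree of $A_0\to A_1$. The face $d_q$ pulls back $Y(A_q)$ and $L(A_q)$ to
$A_{q-1}$, and uses the inclusion of symmetric products. Degeneracies insert
identities. We denote the realization by $D(n,Y)$, and abbreviate
$D(n)=D(n,S^0)$. In other words, $D(n,Y)$ is the homotopy coend of the functor
\begin{equation}\label{eq-coend}
\Cc\times\Cc^{\mathrm{op}}\ni(A,B)\ \longmapsto\ Y(B)\sm S^{L(B)}\sm Sp^{n\,w(A)/w(B)}\ .
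\end{equation}
\end{construction}

\begin{rk}[Prism homotopies]\label{rk-prism}
Let $\eta:\phi\to\rho$ be a natural transformation between continuous functors
with values in $\Cc$. A chain $\sigma=(A_0\to\dots\to A_q)$ in the source category
gives rise to the chains
\[ h_i\sigma\ =\ (\phi A_0\to\dots\to\phi A_i\xra{\ \eta\ }\rho A_i\to\dots\to\rho A_q)\ . \]
For $\xi\in S^{L(\rho A_q)}$ and a point $z$ of a symmetric product, the formula
$(\sigma,\xi,z)\mapsto(h_i\sigma,\xi,z)$ is the standard simplicial homotopy between
the maps with values $(\phi\sigma,\eta^*\xi,z)$ and
$(\rho\sigma,\xi,\Delta_{e}z)$, where $e$ is the degree of $\phi A_0\to\rho A_0$.
\end{rk}

\section{The fixed points of symmetric products}

Now we compare $D(n,Y)$ with $F^G(Y\sm Sp^n)$. The comparison must turn the maps
$\Delta_e$ into transfers in a coherent way. We achieve this with spaces of
sections, in which summation over the fibers of a covering is strictly functorial.
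We assume that $n$ is finite; the case $n=\infty$ follows by passage to the colimit.

\begin{construction}[Collapse maps]
Let $A=G/H$, let $X$ be a based $H$-space, and let $X_a$ be the fiber of
$G\times_HX$ over $a\in A$. We define a $G$-spectrum $\Gamma_m(A;X)$ whose value at
$V$ is the space of sections
\[ a\ \longmapsto\ f(a)\ \in\ Sp^m(S^{T_a}\sm X_a\sm S^V)\ . \]
It is coinduced from the $H$-spectrum $Sp^m(S^{\mathfrak h^\perp}\sm X\sm\mS)$. We
omit $X$ from the notation when $X=S^0$. A covering $\pi:A\to A'$ of degree $e$
induces a morphism
\[ \pi_*\ :\ \Gamma_m(A)\to\Gamma_{em}(A')\ ,\qquad(\pi_*f)(a')={\sum}_{\pi a=a'}\,f(a)\ . \]

We let $J(A)$ be the non-empty interval of those $\epsilon>0$ for which
$v\mapsto\exp(v)a$ smoothly embeds the closed $\epsilon$-disc of $T_a$ into $A$. If
there is a covering $A\to A'$, then $J(A')\subseteq J(A)$. For $\epsilon\in J(A)$
we define
\[ \gamma_\epsilon\ :\ (G_+\sm_HX)\sm Sp^m\ \to\ \Gamma_m(A;X) \]
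as follows. For $x\in X_{a'}$ we set
\[ \gamma_\epsilon(x\sm z)(a)\ =\ \frac{v}{\epsilon-|v|}\sm\exp(-v)x\sm z
\qquad\text{if $a'=\exp(v)a$ with $v\in T_a$, $|v|<\epsilon$,} \]
and we take the basepoint if there is no such $v$. For $X=S^0$, a covering
$\pi:A\to A'$ and $\epsilon\in J(A')$ we have
\begin{equation}\label{eq-push}
\pi_*\,\gamma_\epsilon(x\sm z)\ =\ \gamma_\epsilon(\pi x\sm z)\qquad\text{for all $x\in A$.}
\end{equation}
Indeed, the pairs $(a,v)$ with $\pi a=a'$, $v\in T_a$ and $\exp(v)a=x$ correspond
bijectively to the vectors $v\in T_{a'}$ with $\exp(v)a'=\pi x$, and at most one of
these is shorter than $\epsilon$.
\end{construction}

\begin{lemma}\label{lemma-wirth}
If $X=S^U$ for an $H$-representation $U$ of at most countable dimension, then
$\gamma_\epsilon$ induces an isomorphism on $\pi_*^G$.
\end{lemma}
\begin{proof}
The morphism $\gamma_\epsilon$ is adjoint to the composite of $H$-morphisms
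\[ G_+\sm_H(X\sm Sp^m)\ \to\ S^{\mathfrak h^\perp}\sm X\sm Sp^m\ \to\ Sp^m(S^{\mathfrak h^\perp}\sm X\sm\mS)\ . \]
The first is the collapse map that induces the Wirthm\"uller isomorphism
$\pi_*^G(G_+\sm_HZ)\iso\pi_*^H(S^{\mathfrak h^\perp}\sm Z)$ for every orthogonal
$H$-spectrum $Z$, see \cite[Thm.\,3.2.15]{global}. For finite dimensional $U$, the
second is the map from a suspension to the corresponding shift, a
$\pi_*^H$-isomorphism by \cite[Prop.\,3.1.25]{global}. For general $U$ we pass to a
sequential colimit.
\end{proof}

\begin{construction}[The comparison map]
We define simplicial $G$-spectra by
\begin{align*}
\Gamma_q\ &=\ \bigvee\Cc(A_0,\dots,A_q)_+\sm Y(A_q)\sm\Gamma_{n/d}(A_0)\ ,\\
E_q\ &=\ \bigvee\Cc(A_0,\dots,A_q)_+\sm Y(A_q)\sm J(A_q)_+\sm(A_0)_+\sm Sp^{n/d}\ .
\end{align*}
On $\Gamma_q$, the face $d_0$ sums over the fibers of $A_0\to A_1$. On $E_q$, it
applies the map $A_0\to A_1$ and the {\em inclusion} of symmetric products. The
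face $d_q$ uses pullback on $Y(A_q)$ and inclusions on the other factors. We write
$\Gamma$ and $E$ for the realizations, and give $D(n,Y)$ the trivial action. There
are morphisms of $G$-spectra
\[ D(n,Y)\ \xra{\ \alpha\ }\ \Gamma\ \xleftarrow{\ \gamma\ }\ E\ \xra{\ \ev\ }\ Y\sm Sp^n \]
defined on simplices by
\begin{align*}
\alpha(\sigma,y,\xi,z)\ &=\ (\sigma,\,y,\ a\mapsto\xi(\pi a)\sm z)\ ,\\
\gamma(\sigma,y,\epsilon,x,z)\ &=\ (\sigma,\,y,\ \gamma_\epsilon(x\sm z))\ ,\\
\ev(\sigma,y,\epsilon,x,z)\ &=\ y(\pi x)\sm z\ .
\end{align*}
The map $\alpha$ commutes with $d_0$ because the summands in a fiber are all equal,
and $\gamma$ commutes with $d_0$ by \eqref{eq-push}. The other simplicial
compatibilities are immediate. By Lemma \ref{lemma-wirth}, $\gamma$ is a
$\pi_*^G$-isomorphism in each simplicial degree, hence after realization. We set
\[ \Theta\ =\ F^G(\ev)\circ F^G(\gamma)^{-1}\circ F^G(\alpha)\circ\iota\ :\ D(n,Y)\ \to\ F^G(Y\sm Sp^n)\ . \]
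This zigzag is natural in $n$ and $Y$. On the subspectrum $Sp^n\subseteq D(n)$
indexed by the orbit $G/G$, it is inflation.
\end{construction}

We need two facts about naive fixed points. We fix an object $B=G/K$ of $\Cc$. For
a based $K$-CW-complex $X$ we let $P(X)$ be the spectrum with terms
$Sp^n(X\sm S^k)^K$. For finite groups, closely related statements appear in
\cite[Sec.\,2]{sankar}.

For $Y=G_+\sm_KX$ and an orbit $A$ of the same dimension as $B$, a non-basepoint
$y\in Y(A)$ determines a covering $\pi_y:A\to B$. We let $Z(X)$ be the realization of
\[ [q]\ \longmapsto\ \bigvee\Cc(A_0,\dots,A_q)_+\sm Y(A_q)\sm Sp^{n\,w(A_0)/w(B)}\ , \]
where all $A_i$ have the dimension of $B$, and $d_0$ applies $\Delta_e$ as before.
Summing over the fiber of $\pi_y\pi$ above $eK$ defines a morphism
\[ \beta\ :\ Z(X)\ \to\ P(X)\ ,\qquad\beta(\sigma,y,z)\ ={\sum}_{\pi_y\pi a=eK}\ y(\pi a)\sm z\ . \]

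\begin{lemma}\label{lemma-naive}
The morphism $\beta$ is a stable equivalence.
\end{lemma}
\begin{proof}
Both sides only depend on the fixed points of $X$ under the identity component
$K^\circ$. For $P(X)$ this holds because a connected group fixes every point of an
invariant finite set. For $Z(X)$ it holds because the stabilizers of the $A_i$ have
the dimension of $K$. So we may assume that $K$ acts through the finite group
$K/K^\circ$. Both functors preserve equivariant homotopies and commute with the
realization of simplicial $K/K^\circ$-sets. We may thus assume that $X$ is
discrete, say $X=\bigvee(O_i)_+$ with finite orbits $O_i$.

The functor $Z$ preserves wedges. The space $Sp^n(X\sm S^k)^K$ is the union of the
products $\prod_iSp^{m_i}(S^k)$ with $\sum m_i|O_i|\leq n$. Its quotient by
$\bigvee_iSp^n((O_i)_+\sm S^k)^K$ is filtered by smash products of at least two
factors $Sp^m(S^k)/Sp^{m-1}(S^k)$, so it is $(2k-1)$-connected. Hence $P$ preserves
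these wedges up to stable equivalence.

It remains to treat $X=(K/H)_+$ for $H$ of finite index. Then $Y(-)=\Cc(-,G/H)_+$
is representable, so $Z(X)$ contracts onto $Sp^{n/[K:H]}$. There $\beta$ is the
isomorphism $z\mapsto\sum_{c\in K/H}c\sm z$ onto $P(X)$.
\end{proof}

We let $U$ be the orthogonal complement of the fixed points in a complete
$K$-universe. Then $(S^U)^K=S^0$, and $S^U$ is $H$-equivariantly contractible for
every proper closed subgroup $H$. For every $K$-representation $V$ with $V^K=0$,
the inclusion $S^U\to S^V\sm S^U$ is a based $K$-homotopy equivalence.

\begin{lemma}\label{lemma-geometric}
The map $\iota:P(S^{\mathfrak k^\perp}\sm S^U)\to F^K\big(Sp^n(S^{\mathfrak k^\perp}\sm S^U\sm\mS)\big)$
is a stable equivalence.
\end{lemma}
\begin{proof}
We set $Q(V)=Sp^n(S^{\mathfrak k^\perp}\sm S^U\sm S^V)$. This space is
$H$-contractible for all proper subgroups $H$, and $Q(V^K)\to Q(V)$ is a
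$K$-homotopy equivalence. Therefore
\[ [S^{k+V},Q(V)]^K\ \iso\ [S^{k+V^K},Q(V)^K]\ \iso\ [S^{k+V^K},Q(V^K)^K]\ , \]
and the claim follows by passing to the colimit over $V$. The same argument
applies in negative degrees.
\end{proof}

\begin{theorem}\label{thm-main}
For every compact Lie group $G$, every based $G$-CW-complex $Y$ and
$1\leq n\leq\infty$, the map $\Theta:D(n,Y)\to F^G(Y\sm Sp^n)$ is an equivalence.
\end{theorem}
\begin{proof}
All terms of the zigzag preserve wedges and cofiber sequences in $Y$, so it
suffices to treat $Y=(G/K)_+$. As in tom Dieck's argument \cite{tomdieck}, we use
induction over the closed subgroups $K$. In the cofiber sequence
\[ G_+\sm_KS(U)_+\ \to\ (G/K)_+\ \to\ G_+\sm_KS^U \]
the first term has cells of types $G/H$ for proper subgroups $H$ of $K$. So we may
assume that $Y=G_+\sm_KX$ with $X=S^U$. We set $B=G/K$.

We define variants $D',\Gamma',E'$ of $D(n,Y),\Gamma,E$ by keeping only the orbits
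of the dimension of $B$, and by replacing
\[ n/d\ ,\quad L(A_q)\ ,\quad J(A_q)\qquad\text{with}\qquad n\,w(A_0)/w(B)\ ,\quad L(B)\ ,\quad J(B)\ . \]
Thus $D'=S^{L(B)}\sm Z(X)$. The primed objects map to the original ones by
inclusions and by $\pi_y^*:L(B)\to L(A_q)$. The formulas for $\alpha$ and $\gamma$
lift to morphisms $\alpha'$ and $\gamma'$, and $\gamma'$ is again a
$\pi_*^G$-isomorphism. Remembering $\epsilon$ lifts $\ev$ to a morphism
$\ev':E'\to J(B)_+\sm Y\sm Sp^n$.

The map $D'\to D(n,Y)$ is an equivalence in each simplicial degree. Indeed,
$Y(A_q)$ is contractible for $A_q\ne B$, and for $A_q=B$ the map is an isomorphism
because $Y(B)=\Aut(B)_+$. So we must show that $\Theta$ is an equivalence when
restricted to $D'$.

We define $\mu:\Gamma'\to\Gamma_n(B;X)$ by
\[ \mu(\sigma,y,f)(b)\ ={\sum}_{\pi_y\pi a=b}\ f(a)\sm y(\pi a)\ . \]
The sum has $w(B)/w(A_0)$ terms, so it lies in the $n$-th symmetric product. We let
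$\omega:J(B)_+\sm Y\sm Sp^n\to\Gamma_n(B;X)$ be given by the maps $\gamma_\epsilon$;
it is a $\pi_*^G$-isomorphism by Lemma \ref{lemma-wirth}. The argument for
\eqref{eq-push}, together with the equivariance relation
$y(\pi\exp(-v)x)=\exp(-v)y(\pi x)$, shows that $\mu\gamma'=\omega\circ\ev'$. It thus
suffices to show that the composite
\[ D'\ \xra{\ \iota\ }\ F^GD'\ \xra{F^G(\mu\alpha')}\ F^G\Gamma_n(B;X)\ \simeq\ F^K\big(Sp^n(S^{\mathfrak k^\perp}\sm X\sm\mS)\big) \]
is an equivalence. The last identification evaluates sections at $eK$. By the
formulas for $\mu$ and $\alpha'$, the composite equals
\begin{multline*}
S^{L(B)}\sm Z(X)\ \xra{\ \beta\ }\ S^{L(B)}\sm P(X)\ \to\ P(S^{L(B)}\sm X)\\
\to\ P(S^{\mathfrak k^\perp}\sm X)\ \xra{\ \iota\ }\ F^K\big(Sp^n(S^{\mathfrak k^\perp}\sm X\sm\mS)\big)\ .
\end{multline*}
The outer maps are equivalences by Lemmas \ref{lemma-naive} and
\ref{lemma-geometric}. The second map compares a suspension with a shift. The third
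is induced by a $K$-homotopy equivalence, because $L(B)=(\mathfrak k^\perp)^K$.
\end{proof}

\begin{cor}\label{cor-ss}
There is a spectral sequence as in Theorem A.
\end{cor}
\begin{proof}
We filter $D(n)$ by the number of non-invertible maps in a chain, in the manner of
Davis and L\"uck \cite{davis-lueck}. The $s$-th subquotient is a wedge over
sequences $B_0,\dots,B_s$ of distinct objects. Grouping the simplices by how often
each object is repeated identifies the corresponding summand with the $s$-fold
suspension of the multiple bar construction
\[ \big(\Cc(B_0,\dots,B_s)_+\sm S^{L(B_s)}\big)_{h(\Aut B_0\times\dots\times\Aut B_s)}\sm Sp^{n/d}\ . \]
Each $\Cc(A,B)$ consists of finitely many $\Aut(A)$-orbits
\cite[Cor.\,II.5.7]{bredon}. So $\Cc(B_0,\dots,B_s)$ is a finite disjoint union of
orbits. These correspond to conjugacy classes of chains $H_0<\dots<H_s$, and the
stabilizer is $W=(\bigcap N_GH_i)/H_0$. The map $W\to W_GH_s$ has finite kernel. Its
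image is open because it contains the image of the centralizer of $H_s$. Hence
$L(B_s)$ is the adjoint representation of $W$. The filtration is exhaustive and
bounded below, so the spectral sequence converges.
\end{proof}

\begin{rk}
The group $\pi_0D(n)$ is generated by classes $[G/H]$, which vanish if $W_GH$ is
infinite. The 1-simplices impose the relations $[G/K]=[H:K]\cdot[G/H]$ for
$[H:K]\leq n$ and $W_GH$ finite. This is Schwede's presentation
\cite[Prop.\,4.1]{schwede}. For finite $G$, the rationalized $E^1$-term is
concentrated in the row $t=0$. Rescaling the generator of $H_0<\dots<H_s$ by
$|H_0|$ turns $d^1$ into the simplicial boundary, which recovers
\cite[Thm.\,1.1]{hausmann}.
\end{rk}

\section{Finite $p$-groups}

In this section $G$ is a group of order $p^r$. We first separate the symmetric
products from the group theory. Then we contract the group theoretic part along a
chief series, in the spirit of Quillen's conical contractions \cite{quillen}.

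\begin{construction}
We call a non-empty set $\Uc$ of objects of $\Cc$ {\em closed} if it contains the
target of every morphism whose source it contains. For $j\geq0$ we let $M^\Uc(j)$ be
the realization of the simplicial based space whose $q$-simplices are a wedge of
copies of $S^1=U(1)$, one for each chain $A_0\to\dots\to A_q$ in $\Uc$ of degree at
most $p^j$. The face $d_0$ acts by $\psi_e(u)=u^e$, where $e$ is the degree of
$A_0\to A_1$. All other operators are the identity on $S^1$. We let $\bar M^\Uc(j)$
be the quotient by the circle indexed by $G/G$, and set $\bar M^\Uc(-1)=\ast$. We
omit $\Uc$ when it consists of all objects.
\end{construction}

\begin{prop}\label{prop-zigzag}
The spectrum $\Sigma\tilde F^GSp^n$ is equivalent, naturally in $n$, to the homotopy
colimit of the diagram
\[ Sp^n\sm\bar M(0)\ \leftarrow\ Sp^{n/p}\sm\bar M(0)\ \to\ Sp^{n/p}\sm\bar M(1)
\ \leftarrow\ Sp^{n/p^2}\sm\bar M(1)\ \to\ \cdots \]
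\end{prop}
\begin{proof}
We define functors $X_i$ from $\mR_{>0}$ to spectra by $X_i(t)=S^1\sm Sp^{p^it}$. By
\eqref{eq-coend}, $\Sigma D(n)$ is the homotopy coend of
\[ (A,B)\ \longmapsto\ X_{\log_pw(A)}\big(n/w(B)\big)\ , \]
formed with the sequence $X_0\to X_1\to\dots\to X_r$ of maps $S^1\sm\Delta_p$. By
Lemma \ref{lemma-diagonal}, each of these natural transformations is homotopic to
$\psi_p\sm\mathrm{incl}$. A sequence in an $\infty$-category is determined up to
equivalence by the homotopy classes of its maps. So we may replace $S^1\sm\Delta_p$
by $\psi_p\sm\mathrm{incl}$. This preserves the naturality in $n$ and the subspectrum
indexed by $G/G$.

After the replacement, a chain of degree $p^s$ contributes $S^1\sm Sp^{n/p^s}$, and
all simplicial operators act on the symmetric products by inclusions. In the
displayed diagram, the same chain contributes $S^1\sm Sp^{n/p^j}$ for all $j\geq s$,
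and the homotopy colimit of these contributions is $S^1\sm Sp^{n/p^s}$. Collapsing
the constant chains at $G/G$ amounts to taking the cofiber of inflation, by Theorem
\ref{thm-main}. So the two sides agree in each simplicial degree.
\end{proof}

\begin{prop}\label{prop-null}
For every closed set $\Uc$, the inclusion $\bar M^\Uc(j)\to\bar M^\Uc(j+1)$ is based
null-homotopic.
\end{prop}
\begin{proof}
We choose normal subgroups $e=N_0<N_1<\dots<N_r=G$ with $[N_i:N_{i-1}]=p$. We let
$\Uc_i$ be the set of orbits in $\Uc$ on which $N_i$ acts trivially. The functor
$\rho(A)=A/N_i$ takes $\Uc_{i-1}$ to $\Uc_i$. It does not increase the degree of a
covering, since $[KN_i:HN_i]\leq[K:H]$. For $A$ in $\Uc_{i-1}$, the projection
$A\to\rho A$ has degree at most $p$.

So the prism homotopy of Remark \ref{rk-prism}, with $\psi_e$ in place of
$\Delta_e$, takes chains in $\Uc_{i-1}$ of degree at most $p^j$ to chains of degree
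at most $p^{j+1}$. It deforms the inclusion $M^{\Uc_{i-1}}(j)\to M^\Uc(j+1)$ into a
composite
\[ M^{\Uc_{i-1}}(j)\ \to\ M^{\Uc_i}(j)\ \xra{\mathrm{incl}}\ M^\Uc(j+1)\ , \]
and it is stationary on the circle indexed by $G/G$. The point is that the middle
term is again in filtration $j$, so we can iterate. After $r$ steps we reach
$\bar M^{\Uc_r}(j)$, which is a point.
\end{proof}

\begin{prop}\label{prop-wedge}
The space $\bar M(j)$ is homotopy equivalent to the wedge of the spaces
$S^1\sm(\Pc_j(H)^\diamond)_{hW_GH}$, over the conjugacy classes of proper subgroups $H$.
\end{prop}
\begin{proof}
We add one orbit at a time. Let $\Uc\ne\{G/G\}$ be closed, let $G/H$ be an orbit of
maximal cardinality in $\Uc$, and set $\Uc'=\Uc-\{G/H\}$. A chain in $\Uc$ either
lies in $\Uc'$ or starts at $G/H$. We let $N\subseteq\bar M^\Uc(j)$ be the union of
$\bar M^{\Uc'}(j-1)$ and the simplices that start at $G/H$. This is a simplicial
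subobject: if a face of such a simplex no longer starts at $G/H$, then its degree
has dropped by a factor of at least $p$. We have
\[ \bar M^\Uc(j)\ =\ N\cup_{\bar M^{\Uc'}(j-1)}\bar M^{\Uc'}(j)\ \simeq\
\big(N/\bar M^{\Uc'}(j-1)\big)\vee\bar M^{\Uc'}(j) \]
by Proposition \ref{prop-null}.

To identify the first summand, we let $R$ be the nerve of the category of coverings
$G/H\to A$ of degree at most $p^j$, and $R'$ the nerve of the full subcategory of
non-invertible coverings. The group $W=\Aut(G/H)$ acts by precomposition, freely on
the simplices outside $R'$. The orbits of these simplices are the chains of degree at
most $p^j$ that start at $G/H$. So
\[ N/\bar M^{\Uc'}(j-1)\ \iso\ S^1\sm(R/R')/W\ \simeq\ S^1\sm(R/R')_{hW}\ . \]
Sending a covering to the stabilizer of the image of $eH$ is a $W$-equivariant
functor. It is an equivalence of categories to the poset $\Pc_j(H)\cup\{H\}$, and it
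restricts to an equivalence $R'\simeq\Pc_j(H)$. As $H$ is a least element,
$(R/R')_{hW}\simeq(\Pc_j(H)^\diamond)_{hW}$.
\end{proof}

We can now prove Theorem B.

\begin{theorem}\label{thm-p}
For every finite $p$-group $G$ there is an equivalence, natural in $n$,
\[ \tilde F^GSp^n\ \simeq\bigvee_{(H)\ne(G)}\ \bigvee_{j\geq0}\
\big(Sp^{n/p^j}/Sp^{n/p^{j+1}}\big)\sm\big(\Pc_j(H)^\diamond\big)_{hW_GH}\ . \]
In particular, the map $\tilde F^GSp^n\to\tilde F^GSp^{pn}$ is null.
\end{theorem}
\begin{proof}
By Proposition \ref{prop-null}, the sequence $\bar M(0)\to\bar M(1)\to\cdots$ is
equivalent to the sequence with the same terms and constant maps. So the homotopy
colimit in Proposition \ref{prop-zigzag} is the wedge of the spectra
$(Sp^{n/p^j}/Sp^{n/p^{j+1}})\sm\bar M(j)$, naturally in $n$. Now we apply Proposition
\ref{prop-wedge} and desuspend. The last claim holds because the map
$Sp^t/Sp^{t/p}\to Sp^{pt}/Sp^t$ is constant.
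\end{proof}

\section{The infinite symmetric product}

In this section we prove Theorem D. For a compact Lie group $W$ we let
$D^\fin(W)$ be the part of $D(\infty)$ indexed by the $W$-orbits with finite
stabilizers. The free orbit spans a subspectrum $BW^{\ad}\sm Sp^\infty$. If
$\underline EW$ is the universal space for the family of finite subgroups, then
Theorem \ref{thm-main} identifies the inclusion of this subspectrum with
\begin{equation}\label{eq-free}
F^W(EW_+\sm Sp^\infty)\ \to\ F^W(\underline EW_+\sm Sp^\infty)\ \simeq\ D^\fin(W)\ .
\end{equation}
By cell induction and the Wirthm\"uller isomorphism, the functor
$F^W(\underline EW_+\sm-)$ inverts every morphism that is a $\pi_*^F$-isomorphism for
all finite subgroups $F$. The same holds rationally.

\begin{prop}\label{prop-fin}
\begin{enumerate}[\em (i)]
\item If $W$ is finite, then inflation $Sp^\infty\to D^\fin(W)$ is an equivalence.
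\item The map \eqref{eq-free} is a rational equivalence for every $W$.
\item If $\dim W>0$, then the homotopy groups of $D^\fin(W)$ are $\mQ$-vector spaces.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Here $D^\fin(W)$ is the homotopy colimit of a functor on $\Cc_W$, and this
category has the terminal object $W/W$.

(ii) For finite $W$, the map is $BW_+\sm H\mZ\to H\mZ$, and it is multiplication by
$|W|$ on $\pi_0$. So it is a rational equivalence. For general $W$, the morphism
$EW_+\sm Sp^\infty\to Sp^\infty$ is therefore a rational $\pi_*^F$-isomorphism for all
finite $F\leq W$. Smashing with $\underline EW_+$ proves the claim.

(iii) We first assume that the identity component of $W$ is a torus $T$. We fix a
prime $\ell$ and finitely many orbits $W/F_1,\dots,W/F_k$ with finite stabilizers,
and let $D_0\subseteq D^\fin(W)$ be the subspectrum they span. We set
$m=\ell\cdot\prod|F_i|$. The $m$-torsion subgroup $T[m]$ is finite and normal in $W$,
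and it acts trivially on the Lie algebra. We consider the functor $\rho(A)=A/T[m]$
and the projections $\eta:A\to\rho A$. Then $\eta^*:L(\rho A)\to L(A)$ is an
isomorphism. For $A=W/F_i$, the degree
\[ e(A)\ =\ |T[m]|\,/\,|F_i\cap T[m]| \]
of $\eta$ is divisible by $\ell$. By Remark \ref{rk-prism}, the inclusion of $D_0$ is
homotopic to the map
\[ (\sigma,\xi,z)\ \longmapsto\ (\rho\sigma,\ (\eta^*)^{-1}\xi,\ \Delta_{e(A_0)}z)\ . \]
Replacing $e(A_0)$ by $e(A_0)/\ell$ defines another simplicial map
$h:D_0\to D^\fin(W)$. By Lemma \ref{lemma-diagonal}, the inclusion is homotopic to
$h\circ\Delta_\ell\simeq\ell\cdot h$. The homotopy groups of $D^\fin(W)$ are the
filtered colimit of those of the subspectra $D_0$. Hence every class is divisible by
$\ell$, and every class annihilated by $\ell$ is zero.

In general we let $N$ be the normalizer of a maximal torus, so that $\chi(W/N)=1$.
Multiplication by $\tr_N^W(1)\in\pi_0^W(\mS)$ is a self-map of the $W$-spectrum
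$Sp^\infty$ of underlying degree 1. By (i) it is a $\pi_*^F$-isomorphism for all
finite $F$. So $\tr_N^W\circ\res^W_N$ is an automorphism of
$\pi_*^W(\underline EW_+\sm Sp^\infty)$. This makes $\pi_*D^\fin(W)$ a retract of
$\pi_*D^\fin(N)$, which is rational by the first case.
\end{proof}

\begin{theorem}\label{thm-infinite}
The spectrum $F^GSp^\infty$ is the wedge of the spectra $D^\fin(W_GC)$, over the
conjugacy classes of closed connected subgroups $C$ of $G$. The summand for $C$ is
$H\mZ$ if $W_GC$ is finite, and $H\mQ\sm B(W_GC)^{\ad}$ otherwise.
\end{theorem}
\begin{proof}
A covering of orbits preserves the identity components of the stabilizers. So
$\Cc_G$ is a disjoint union of subcategories indexed by the classes $(C)$. If
$H^\circ=C$, then $(G/H)^C=W/(H/C)$, where $W=W_GC$. The functor $A\mapsto A^C$ is an
equivalence from the subcategory for $C$ to the category of $W$-orbits with finite
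stabilizers, and it preserves degrees and invariant vector fields. Theorem
\ref{thm-main} thus gives the wedge decomposition, and Proposition \ref{prop-fin}
identifies the summands.
\end{proof}

\section{The Whitehead conjecture}

We now combine Theorem \ref{thm-p} with the multiplicative structure of the
filtration. For a finite group $G$ we let $I(G)$ be the augmentation ideal of
$\mA(G)$. By \cite[Sec.\,3 and Prop.\,4.1]{schwede}, the map $\mA(G)\to\pi_0^G(Sp^c)$
is surjective, and its kernel $I_c(G)$ is additively generated by the classes
\[ t^H_{H'}\ =\ [H:H']\cdot[G/H]-[G/H']\qquad\text{with }[H:H']\leq c\ . \]
The next theorem says that this degree 0 information controls all degrees and all
stages of the filtration.

\begin{theorem}\label{thm-optimal}
Let $G$ be a finite group, $c\geq1$ an integer, and $R$ one of the rings $\mZ$ or
$\mZ_{(\ell)}$. The following are equivalent:
\begin{enumerate}[\em (a)]
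\item $I_c(G)\otimes R=I(G)\otimes R$.
\item For every $n\geq1$, the map $\tilde F^GSp^n\to\tilde F^GSp^{cn}$ is null after
localizing to $R$.
\end{enumerate}
If they hold, then $c$ is at least as large as every prime divisor of $|G|$.
\end{theorem}
\begin{proof}
For $n=1$, the map in (b) induces the projection $I(G)\to I(G)/I_c(G)$ on $\pi_0$. So
(b) implies (a). We now assume (a) and localize everything to $R$.

Let $p$ divide $|G|$. We define a homomorphism $\mA(G)\to\mZ$ by sending $[G/H]$ to
$[G:H]$ if $p\nmid|H|$, and to 0 otherwise. It annihilates $t^H_{H'}$ for $[H:H']<p$,
but not $t^G_e$. Hence $c\geq p$.

We denote by $i:Sp^n\to Sp^{cn}$ the inclusion. The product
\[ Sp^c\sm Sp^n\ \to\ Sp^{cn}\ ,\qquad\Big(\sum x_a\Big)\sm\Big(\sum y_b\Big)\ \longmapsto\ \sum x_a\sm y_b \]
restricts to $i$ on $\mS\sm Sp^n$. So every class in $\pi_0^G(\mS)$ that vanishes in
$\pi_0^G(Sp^c)$ annihilates $i$, as a map of $G$-spectra. For any prime $p$ and a
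Sylow $p$-subgroup $P$, this applies to $t^G_P$ by (a). Therefore
\[ [G:P]\cdot i\ \simeq\ \tr_P^G\circ\,i\circ\res^G_P\ :\ F^GSp^n\ \to\ F^GSp^{cn}\ . \]
The right hand side is null on $\tilde F^GSp^n$. This is clear if $P$ is trivial;
otherwise $c\geq p$ and Theorem \ref{thm-p} applies. The indices $[G:P]$ generate the
unit ideal, so (b) follows.
\end{proof}

\begin{prop}\label{prop-criterion}
For a finite group $G$, the equality $I_p(G)_{(p)}=I(G)_{(p)}$ holds if and only if
every subgroup $K$ with $p\nmid|W_GK|$ is a $p$-group or has a proper subgroup of
index less than $p$.
\end{prop}
\begin{proof}
We localize at $p$. By Dress \cite{dress}, every maximal ideal of $\mA(G)$ is the
kernel $\mathfrak m_K$ of the homomorphism $\phi_K[X]=|X^K|$ modulo $p$, for some $K$
with $p\nmid|W_GK|$. Moreover, $\mathfrak m_K=\mathfrak m_e$ if and only if $K$ is a
$p$-group.

We claim that $I_p(G)=I(G)$ if and only if $\mathfrak m_e$ is the only maximal ideal
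that contains the ideal $I_p(G)$. One direction holds because
$\mA(G)/I(G)=\mZ_{(p)}$ is local. For the other, we let $P$ be a Sylow $p$-subgroup.
Then $[G/P]$ is not in $\mathfrak m_e$, so it is a unit modulo $I_p(G)$. Since
$I(P)=I_p(P)$ by Theorem \ref{thm-p}, every $x\in I(G)$ satisfies
$[G/P]\cdot x=\tr_P^G\res^G_Px\in I_p(G)$. Hence $x\in I_p(G)$.

Now let $p\nmid|W_GK|$. If $K'<K$ is a proper subgroup of index less than $p$, then
$\phi_K(t^K_{K'})=[K:K']\cdot|W_GK|$ is non-zero modulo $p$. So $I_p(G)$ is not
contained in $\mathfrak m_K$. If there is no such $K'$, then every $K$-set $X$ with at
most $p$ elements satisfies $|X^K|\equiv|X|$ modulo $p$. We apply this to the fibers
of $G/H'\to G/H$ over the $K$-fixed points, and find that $\phi_K(t^H_{H'})=0$ whenever
$[H:H']\leq p$. So $I_p(G)\subseteq\mathfrak m_K$.
\end{proof}

\begin{prop}\label{prop-positive}
Let $G$ have positive dimension. For every finite $n$ there is a class in
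$\pi_*^G(\mS)$ that vanishes in $\pi_*^G(Sp^\infty)$ and has infinite order in
$\pi_*^G(Sp^n)$.
\end{prop}
\begin{proof}
We first show that $\tilde H^*(BG^{\ad};\mQ)\ne0$. The algebra $H^*(BG^\circ;\mQ)$ is
symmetric on a graded $\pi_0G$-representation $V$, and $H^*(G^\circ;\mQ)$ is exterior
on a shift of $V$. So the orientation character of $\mathfrak g$ is $\det V$. Every
irreducible representation of a finite subgroup of $GL(V)$ occurs in the symmetric
algebra of $V$. By the Thom isomorphism, $\tilde H^*(BG^{\ad};\mQ)$ is a shift of
$(\mathrm{Sym}(V)\otimes\det V)^{\pi_0G}$, so it is non-zero.

We let $T$ be a maximal torus, with Lie algebra $\mathfrak t$. The map
$BT^{\ad}\to BG^{\ad}$ is injective on rational cohomology, because it is given by
restriction to $T$ followed by multiplication with the product of the positive roots.
So there is a class $x\in\pi_*(\Sigma^\infty BT^{\ad})$ with non-zero image in
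$\tilde H_*(BG^{\ad};\mQ)$.

We choose a prime $\ell>n$ and a subgroup $F\leq T$ of order $\ell$. The torus acts by
right translations on $G/e$ and $G/F$, compatibly with the projection, and
$\mathfrak t\subseteq L(G/F)\subseteq L(G/e)$. This gives two maps
$\Sigma^\infty BT^{\ad}\to D(1)$, and hence two images $x_e$ and $x_F$ of $x$. By Remark
\ref{rk-prism} and Lemma \ref{lemma-diagonal}, the class $x_e-\ell\,x_F$ vanishes in
$D(\infty)$.

Only coverings of degree at most $n$ contribute to $D(n)$. So $D(n)$ splits according
to the $\ell$-adic valuation of $w(A)$, and $x_e$ and $x_F$ lie in different summands.
The class $x_e$ has infinite order even in $\pi_*D(\infty)$, by Proposition
\ref{prop-fin}\,(ii). Hence $x_e-\ell\,x_F$ has infinite order in $\pi_*D(n)$.
\end{proof}

The following is Theorem C.

\begin{theorem}\label{thm-whitehead}
For a compact Lie group $G$ and a prime $p$, the following are equivalent:
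\begin{enumerate}[\em (a)]
\item $G$ satisfies the Whitehead conjecture at $p$.
\item $G$ is finite and $I_p(G)_{(p)}=I(G)_{(p)}$.
\item $G$ is finite, and every subgroup $K$ with $p\nmid|W_GK|$ is a $p$-group or has a
proper subgroup of index less than $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (b) and (c) are equivalent by Proposition \ref{prop-criterion}. If (a)
holds, then $G$ is finite by Proposition \ref{prop-positive}, and the case $k=0$ in
degree 0 is (b).

Now we assume (b) and localize at $p$. We use the natural splitting
$F^GSp^n\simeq Sp^n\vee\tilde F^GSp^n$. The second summand for $n=p^k$ maps trivially to
the one for $n=p^{k+1}$, by Theorem \ref{thm-optimal}. On the first summand, the map is
zero in positive degrees by \cite{kuhn,kuhn-priddy}, and $\pi_0(Sp^{p^k})$ injects into
$\pi_0(Sp^\infty)$. This proves (a).
\end{proof}

\section{Examples}

We end with some explicit cases.

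\begin{eg}[Cyclic $p$-groups]
For $G=C_{p^r}$ and a proper subgroup $H$, the poset $\Pc_j(H)$ is empty for $j=0$ and
contractible for $j\geq1$. So
\[ F^GSp^n\ \simeq\ Sp^n\ \vee\ \bigvee_{s=1}^r\ (Sp^n/Sp^{n/p})\sm(BC_{p^s})_+\ . \]
\end{eg}

\begin{eg}[The group $C_p\times C_p$]
For $j\geq1$, the only non-contractible poset is $\Pc_1(e)$, which consists of $p+1$
points with trivial action. So $\tilde F^GSp^n$ is equivalent to
\[ (Sp^n/Sp^{n/p})\sm\Big(BG_+\vee\bigvee_{p+1}(BC_p)_+\Big)\ \vee\
(Sp^{n/p}/Sp^{n/p^2})\sm\bigvee_p\Sigma BG_+\ . \]
In particular, $\pi_1^G(Sp^n)$ has a summand $\mZ^p$ for $p\leq n<p^2$.
\end{eg}

\begin{eg}[Supersolvable groups]
A non-trivial supersolvable group has a subgroup whose index is the smallest prime
divisor of its order. By Theorems \ref{thm-optimal} and \ref{thm-whitehead}, a
supersolvable group $G$ thus satisfies the Whitehead conjecture at $p$ if and only if no
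prime divisor of $|G|$ exceeds $p$.
\end{eg}

\begin{eg}[The groups $\Sigma_4$ and $A_5$]
According to \cite[Sec.\,4]{schwede}, the smallest $c$ with $I_c(G)=I(G)$ is 4 for
$\Sigma_4$ and 6 for $A_5$. So the maps
\[ \tilde F^{\Sigma_4}Sp^n\to\tilde F^{\Sigma_4}Sp^{4n}\qquad\text{and}\qquad
\tilde F^{A_5}Sp^n\to\tilde F^{A_5}Sp^{6n} \]
are null for all $n$, and the factors 4 and 6 cannot be lowered. The Whitehead
conjecture holds for $\Sigma_4$ exactly when $p\geq5$; at $p=3$, the subgroup $A_4$
violates condition (c). It holds for $A_5$ exactly when $p\geq7$.
\end{eg}

\begin{eg}[The groups $U(1)$ and $SU(2)$]
By Theorem \ref{thm-infinite}, $\pi_k^{U(1)}(Sp^\infty)$ is $\mZ$ for $k=0$, it is $\mQ$
for odd $k>0$, and it vanishes otherwise. The group $\pi_k^{SU(2)}(Sp^\infty)$ is $\mZ^2$
for $k=0$, it is $\mQ$ for $k=3,7,11,\dots$, and it vanishes otherwise.
\end{eg}

\end{document}
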